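\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts}
\def\C{\mathbb C}\def\Q{\mathbb Q}
\def\O{\mathcal O}\def\G{\mathcal G}\def\A{\mathcal A}
\def\La{\Lambda}\def\m{\mathfrak m}
\def\Ext{{\rm Ext}}\def\Hom{{\rm Hom}}\def\End{{\rm End}}
\def\ch{{\rm ch}}\def\tr{{\rm tr}}\def\Pic{{\rm Pic}}
\def\wh#1{\widehat{#1}}\def\lto{\longrightarrow}
\def\sect#1{\par\vspace{0.8cm}\noindent{\large\bf #1}\nopagebreak\par\vspace{0.2cm}}
\def\no#1{\par\medskip\noindent{\bf #1}}
\def\pr{\par\smallskip\noindent{\sc Proof. }}
\title{\bf Nonexistence of semiregular secant complexes on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\sect{Introduction.}

\no{0.1.} Markman proved that Weil classes on split abelian sixfolds are
algebraic by means of semiregular ``secant'' sheaves on abelian threefolds.
We show that such objects exist in no higher dimension, for any imaginary
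quadratic field, even if arbitrary bounded complexes are allowed.

More precisely, let $A$ be a complex abelian variety of dimension $n$. Choose
$B,\theta\in NS_A(\Q)$ with $\theta$ ample and a rational number $d>0$, and put
$$\omega=B+\sqrt{-d}\,\theta,\qquad K=\Q(\sqrt{-d}).$$
An object $E\in D^b(A)$ is called a {\it $K$--secant complex} if, for some such
$\omega$,
$$0\neq \ch(E)\in \C\, e^{\omega}+\C\, e^{\bar\omega}.$$

\no{0.1.1.} Let $\Theta(E)$ be the group of triples $(a,P,\varphi)$, where
$a\in A$, $P$ is a line bundle with class in $\wh A=\Pic^0_A$, and
$$\varphi:T_a^*E\otimes P^{-1}\stackrel{\sim}{\lto}E.$$
Triples which differ by an isomorphism of $P$ are identified. This group acts
on $\Ext^*(E,E)$. Given a finite subgroup $G\subset\Theta(E)$, we call $E$
{\it $G$--semiregular} if the Buchweitz--Flenner map \cite{BF}
$$\sigma:\Ext^2(E,E)\lto\bigoplus_p H^{p+2}(A,\Omega^p_A)$$
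is injective on $\Ext^2(E,E)^G$. For $G=\{1\}$ this is the usual notion, which
goes back to Bloch \cite{Bl}. It becomes weaker as $G$ grows.

\no{0.1.2 Theorem.} {\it Let $\dim A\geq 4$ and let $E\in D^b(A)$ be a
$K$--secant complex. Then there is no finite subgroup $G\subset\Theta(E)$ for
which $E$ is $G$--semiregular.}

\smallskip
The complex $E$ is not assumed to be simple, and it may have negative
self-extensions.

\no{0.2.} Here is the origin of the problem. The pair $(A,\omega)$ is an
algebraic pair in the sense of Golyshev, Lunts and Orlov \cite{GLO}. To such a
pair they attach a second complex structure $I_\omega$ on the first homology of
$A\times\wh A$, which is the complex structure of the mirror. They also identify
$H^*(A)$ with a spinor representation. In our case $\sqrt d\,I_\omega$ is
rational, and it makes $A\times \wh A$ an abelian $2n$--fold of Weil type for
$K$ (1.3). The classes $e^\omega$ and $e^{\bar\omega}$ are the pure spinors of
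the two eigenspaces of $I_\omega$.

Markman \cite{M1} discovered how to produce algebraic cycles from this picture.
Orlov's equivalence $D^b(A\times A)\simeq D^b(A\times\wh A)$ \cite{Or} takes a
suitable external product of two secant complexes to a complex whose normalized
Chern character has a nonzero Weil component. If the product is semiregular
modulo a finite group as in 0.1.1, then the Weil classes remain algebraic on all
deformations of Weil type. Markman carried this out for $n=3$ and deduced the
Hodge conjecture for abelian fourfolds. The strategy is presented in general
in \cite{M2}. As Milne points out \cite{Mi}, its success for all abelian
varieties of split Weil type would give much more than the recently proved Hodge
conjecture for abelian varieties of CM type \cite{OA1}.

Theorem 0.1.2 and its Corollary 5.5 show that for imaginary quadratic fields
this form of the method stops exactly at sixfolds. We know of no earlier result
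excluding these objects.

\no{0.3.} The main step is a statement about arbitrary secants. Let $V$ be the
tangent space of $A\times\wh A$ at the origin. It acts on $H^*(A,\C)$, and a
pure spinor of Hodge type is annihilated by an $n$--dimensional subspace of $V$
(1.2).

\no{0.3.1 Theorem.} {\it Let $\dim A\geq4$ and let $E\in D^b(A)$ be
$G$--semiregular. Suppose that $\ch(E)=s_++s_-$, where $s_\pm$ are pure spinors
of Hodge type whose annihilators $V^\pm$ are complementary in $V$. Then $V^+$
and $V^-$ are tangent spaces of abelian subvarieties of $A\times\wh A$.}

\smallskip
For a $K$--secant complex this forces $A$ to be isogenous to a power of an
elliptic curve with complex multiplication. But a semiregular complex deforms to
abelian varieties which are not of this kind, and Theorem 0.1.2 follows.

\no{0.4.} To prove 0.3.1 we study the locus in $A\times\wh A$ where the group
$\Ext^2(E,T_a^*E\otimes P^{-1})$ jumps. This locus is algebraic. We show that
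semiregularity makes it contain, as components, leaves of the linear foliations
$V^+$ and $V^-$.

The idea of comparing a family of complexes with its linear part, so as to
prove that jump loci are linear, is due to Green and Lazarsfeld \cite{GL}; see
also \cite{LP}. Dimca, Papadima and Suciu \cite{DPS} used irrational linear
components of this kind as an obstruction to the formality of groups. In those
works linearity comes from Hodge theory or from formality. Here we derive it
from the injectivity of $\sigma$ alone.

\no{0.5.} Our results are negative. They neither prove nor disprove any case of
the Hodge conjecture. In particular they have no bearing on the truth of the
statement on split eightfolds announced in \cite{OA2}, which we do not use. We
also do not treat the following variants of the method:

\noindent 1. semiregularity modulo a group which acts nontrivially on $V$, for
instance through $-1_A$ (see \cite{Pe} for general group actions);

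\noindent 2. CM fields of degree greater than two;

\noindent 3. complexes on the $2n$--fold which do not come from external
products.

\no{0.6.} The paper is arranged as follows. Section 1 fixes notation for
spinors. In section 2 we determine the action of $V$ on the self-extensions of a
semiregular secant complex. Section 3 contains the local linearity statement,
which is the heart of the argument. Theorem 0.3.1 is deduced in section 4 and
Theorem 0.1.2 in section 5.

\sect{1. Some preliminaries on pure spinors.}

\no{1.1.} Put $X=A\times\wh A$, $T=T_0A$ and $V=T_0X$. We identify $T_0\wh A$
with $H^1(A,\O_A)$, scaling the canonical identification so that for every line
bundle $L$ the morphism $\varphi_L(a)=T_a^*L\otimes L^{-1}$ has differential
$t\mapsto\iota_tc_1(L)$. Here $\iota_t$ is the contraction with $t$. A vector
$v=(t,\beta)\in V=T\oplus H^1(A,\O_A)$ acts on
$$H^*(A,\C)=H^*(A,\O_A)\otimes\La^{\cdot}T^*$$
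by the formula
$$v\cdot s=\iota_ts-\beta\cup s.$$
These operators anticommute. They make $H^*(A,\C)$ a free
$\La^{\cdot}V$--module of rank one, generated by a holomorphic volume form
$\Omega$, and
$$\La^{n+k}V\cdot\Omega=\bigoplus_pH^{p,p+k}(A).$$

\no{1.2 Definition.} {\it A {\sf pure spinor of Hodge type} is a nonzero element
$s\in\La^nU\cdot\Omega$, where $U\subset V$ is a subspace of dimension $n$.}

\smallskip
The subspace $U$ is then the annihilator of $s$ in $V$. Conversely, a nonzero
element of $\bigoplus H^{p,p}(A)$ killed by an $n$--dimensional subspace has
this form. For example, if $\omega\in NS_A(\C)$, then $e^\omega$ is a pure
spinor of Hodge type with annihilator
$$V_\omega=\{(t,\iota_t\omega)\mid t\in T\}.$$

\no{1.3.} Let $\omega=B+\sqrt{-d}\,\theta$ be as in 0.1. Since $\theta$ is
nondegenerate, $V=V_\omega\oplus V_{\bar\omega}$. Consider $B$ and $\theta$ as
elements of $\Hom(A,\wh A)\otimes\Q$. The operator $I_\omega$ of
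\cite[8.4]{GLO} satisfies
$$\sqrt d\,I_\omega=
\begin{pmatrix}\theta^{-1}B&-\theta^{-1}\\
d\theta+B\theta^{-1}B&-B\theta^{-1}\end{pmatrix}\in\End(X)\otimes\Q.$$
Its square is $-d$, and its eigenspaces in $V$ are $V_\omega$ and
$V_{\bar\omega}$. Both have dimension $n$, so $X$ is of Weil type for $K$.

\no{1.4 Lemma.} {\it Let $s_\pm$ be pure spinors of Hodge type with
annihilators $V^\pm$, and assume that $V=V^+\oplus V^-$. For $0\leq k<n$ put
$$M^k=\{s\in\La^{n+k}V\cdot\Omega\ \mid\ u\cdot w\cdot s=0
\ \text{ for all }u\in V^+,\ w\in V^-\}.$$
Then $(\xi,\eta)\mapsto\xi\cdot s_-+\eta\cdot s_+$ is an isomorphism
$$\La^kV^+\oplus\La^kV^-\stackrel{\sim}{\lto}M^k.$$
If $k+1<n$, then the action $M^k\to M^{k+1}$ of $v=v_++v_-$ corresponds to
$(\xi,\eta)\mapsto(v_+\wedge\xi,\,v_-\wedge\eta)$.}

\pr The operators $u\wedge w$ are homogeneous for the bigrading of
$\La^{\cdot}V=\bigoplus\La^iV^+\otimes\La^jV^-$. A nonzero element of bidegree
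$(i,j)$ is killed by all of them if and only if $i=n$ or $j=n$. So $M^k$ is the
sum of the components of bidegrees $(k,n)$ and $(n,k)$, which are distinct
because $k<n$. The last assertion holds since $V^\pm$ kills $s_\pm$. $\Box$

\sect{2. The semiregularity map and the action of $A\times\wh A$.}

\no{2.1.} Let $E\in D^b(A)$ and write $\Ext^k=\Ext^k(E,E)$. Let
$\alpha\in\Ext^1\otimes T^*$ be the Atiyah class of $E$, scaled so that
$\ch(E)=\tr(e^\alpha)$. Products are taken in the graded tensor product
$\Ext^*\otimes\La^{\cdot}T^*$. Define
$$\sigma:\Ext^k\lto\bigoplus_pH^{p,p+k}(A),\qquad \sigma(y)=\tr(y\,e^\alpha).$$
For $k=2$ this is the map of \cite{BF}, up to a nonzero factor in each
component. For $v=(t,\beta)\in V$ put
$$\kappa(v)=\kappa_E(v)=\iota_t\alpha-\beta\cdot{\rm id}_E\in\Ext^1.$$

\no{2.2 Lemma.} {\it We have $\sigma(\kappa(v)y)=v\cdot\sigma(y)$ for all
$v\in V$ and $y\in\Ext^*$.}

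\pr By the functoriality of the Atiyah class, the elements $\iota_t\alpha$ lie
in the graded center of $\Ext^*$. Hence
$\iota_t(ye^\alpha)=(\iota_t\alpha)\,y\,e^\alpha$. The trace commutes with
$\iota_t$ and with multiplication by $\beta$. $\Box$

\no{2.3.} For $x=(a,P)\in X$ put $\Phi_x=T_a^*(\cdot)\otimes P^{-1}$. The
objects $\Phi_xE$ form a family over $X$, constructed from the addition map and
the Poincar\'e bundle.

Consider its Kodaira--Spencer class at $0$. In the direction $(t,0)$ it is a
universal nonzero multiple of $\iota_t\alpha$, and in the direction $(0,\beta)$
it is a universal nonzero multiple of $\beta\cdot{\rm id}$. For an ample line
bundle $L$ it vanishes along the graph of $\varphi_L$. Hence in the direction
$v$ it equals $c\,\kappa(v)$, for a constant $c\neq0$.

We have $\Phi_x\Phi_y\cong\Phi_{x+y}\cong\Phi_y\Phi_x$. For fixed $x$ these
isomorphisms hold in families over $y\in X$, up to a line bundle on the base.
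Therefore the Kodaira--Spencer class at the point $x$ in the direction $v$ is
$$c\,\kappa_{\Phi_xE}(v)=c\,\Phi_x(\kappa_E(v)).\eqno(1)$$
In particular each $\kappa(v)$ is invariant under $\Theta(E)$.

\no{2.4 Proposition.} {\it Let $\ch(E)=s_++s_-$ with $s_\pm$ as in 1.4. Let
$G\subset\Theta(E)$ be finite and let $n\geq4$.

a) For $k=1,2,3$ the image $\sigma((\Ext^k)^G)$ contains $M^k$.

b) If $E$ is $G$--semiregular, then
$$\kappa(u)\kappa(w)=0\qquad\text{for all }u\in V^+,\ w\in V^-,\eqno(2)$$
and $\sigma((\Ext^k)^G)=M^k$ for $k=1,2,3$.

c) One has $\dim(\Ext^2)^G\geq n(n-1)$, with equality if and only if $E$ is
$G$--semiregular.}

\pr a) If $u_1,\dots,u_k\in V^+$, then by Lemma 2.2
$$\sigma(\kappa(u_1)\cdots\kappa(u_k))=u_1\cdots u_k\cdot\ch(E)
=u_1\cdots u_k\cdot s_-.$$
The same holds with the signs interchanged.

b) The element $\kappa(u)\kappa(w)$ is $G$--invariant, and $\sigma$ takes it to
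$u\cdot w\cdot(s_++s_-)=0$. This gives (2). Now for any $y\in\Ext^k$ we have
$u\cdot w\cdot\sigma(y)=\sigma(\kappa(u)\kappa(w)y)=0$, so $\sigma(y)\in M^k$.

c) This follows from a) and b), since $\dim M^2=n(n-1)$. $\Box$

\sect{3. Linearity of a jump locus.}

\no{3.1.} In this section $V=V^+\oplus V^-$ is a complex vector space with
$\dim V^\pm=n\geq4$. Let $(F,D)$ be a bounded complex of free holomorphic
modules of finite rank on a neighbourhood of $0\in V$. Denote by $F_x$ its fibre
at $x$.

For $v\in V$ the derivative $\partial_vD$ at $x$ induces a map
$$\delta_v:H^i(F_x)\lto H^{i+1}(F_x).$$
It is the connecting homomorphism for the restriction of $F$ to the tangent
vector $v$ at $x$. So it is compatible with isomorphisms and direct sums of
complexes.

\no{3.2 Proposition.} {\it Assume that $D(0)=0$, so that $H^i(F_0)=F^i_0$, and
that the following conditions hold.

(i) For every $x$ one has $\delta_u\delta_w=0$ on $H^*(F_x)$ for all
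$u\in V^+$, $w\in V^-$.

(ii) There are surjections
$\sigma:F_0^k\to\La^kV^+\oplus\La^kV^-$, $k=1,2,3$, which take $\delta_v$ to
$(v_+\wedge)\oplus(v_-\wedge)$, and $\sigma$ is bijective for $k=2$.

\noindent Then every neighbourhood of $0$ contains an open set $U$ such that
$$Z=\{x\in U\mid H^2(F_x)\neq0\}$$
is a nonempty open subset of a translate of $V^-$. The dimension of $H^2(F_x)$
is constant on $Z$.}

\smallskip
The proof occupies the rest of this section.

\no{3.3.} Let $\O$ be the ring of holomorphic germs at $0$, with maximal ideal
$\m$, and let $S$ be the ring of polynomials on $V$. Write
$x_\pm\in V^\pm\otimes S$ for the components of the tautological vector. Let
$$\mathcal K=(\La^{\cdot}V^+\otimes S,\ x_+\wedge)\oplus
(\La^{\cdot}V^-\otimes S,\ x_-\wedge)$$
be the sum of the two Koszul complexes. It is exact in degrees less than $n$,
and its dual is a free resolution of $S/(x_+)\oplus S/(x_-)$.

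Let $\ell$ be the linear part of $D$. By (ii), $\sigma$ is a map of complexes
$(F_0\otimes S,\ell)\to\mathcal K$ in degrees $1,2,3$.

\no{3.3.1 Lemma.} {\it Let $z\in F_0^1\otimes S$ be homogeneous of degree $j$,
with $\ell z=0$. Then there is a germ $\tilde z\in F^1$ such that $D\tilde z=0$
and $\tilde z\equiv z$ modulo $\m^{j+1}$.}

\pr First we check that $(F_0\otimes S,\ell)$ is exact in degree $2$. If
$\ell y=0$, then $\sigma y$ is the differential of an element of $\mathcal K^1$.
Lift this element to $y'\in F_0^1\otimes S$. Then $\sigma(y-\ell y')=0$, so
$y=\ell y'$.

Now $Dz\in\m^{j+2}F^2$. Suppose that $z'\equiv z$ modulo $\m^{j+1}$ and that
$Dz'\in\m^NF^2$ with $N\geq j+2$. The term of degree $N$ in $Dz'$ is killed by
$\ell$, because $D^2=0$. So it equals $\ell z''$ with $z''$ homogeneous of
degree $N-1$, and $D(z'-z'')\in\m^{N+1}F^2$. Thus $N$ can be made arbitrarily
large. By the Artin--Rees lemma,
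$D(F^1)\cap\m^NF^2\subset D(\m^{j+1}F^1)$ for large $N$. One more correction
gives $\tilde z$. $\Box$

\no{3.4.} Choose a section of $\sigma$ in degree $1$ and write
$F_0^1=V\oplus N_0$, where $N_0=\ker\sigma$. Since $\sigma$ is injective in
degree $2$, we have $\ell(N_0)=0$. Apply Lemma 3.3.1 to a basis of $N_0$. We get
a decomposition
$$F^1=(V\otimes\O)\oplus N,\qquad N\text{ free},\quad D(N)=0.$$

The elements $x_+,x_-\in V\otimes S$ are also killed by $\ell$. Lift them to
cocycles by the same lemma, and project the lifts to $V\otimes\O$. The
projections are still cocycles. They define the first arrow of a complex
$$C:\qquad \O^2\lto V\otimes\O\stackrel{D}{\lto}F^2\stackrel{D}{\lto}F^3,$$
placed in degrees $0,\dots,3$.

The differentials of $C$ vanish at $0$. Its linear part $C_{lin}$ is identified
with $\mathcal K$ in degrees $0,1,2$, and its last differential followed by
$\sigma$ is that of $\mathcal K$. Number the dual complex $C_{lin}^*$
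homologically. The image of its third term contains the image of
$(\mathcal K^3)^*$. Therefore
$$H_2(C^*_{lin})=H_1(C^*_{lin})=0,\qquad
H_0(C^*_{lin})=S/(x_+)\oplus S/(x_-).\eqno(3)$$

\no{3.5.} Let $D_C$ be the differential of $C$. The matrices
$\varepsilon^{-1}D_C(\varepsilon x)$ are holomorphic in $(\varepsilon,x)$ near
$\{0\}\times V$, and for $\varepsilon=0$ they give $C_{lin}$. Fix
$0\neq x_0\in V^-$. Let $\O'$ be the ring of holomorphic germs at $(0,x_0)$, and
let $C'$ be the complex over $\O'$ defined by these matrices.

\no{3.5.1 Lemma.} {\it There is a germ $f\in V^+\otimes\O'$, congruent to $x_+$
modulo $\varepsilon$, such that $C'$ is isomorphic to the direct sum of the
complex
$$\O'\stackrel{f\wedge}{\lto}V^+\otimes\O'\stackrel{f\wedge}{\lto}
\La^2V^+\otimes\O'\stackrel{f\wedge}{\lto}\La^3V^+\otimes\O',$$
of several complexes $\O'\stackrel{\sim}{\to}\O'$, and of a free module in
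degree $3$.}

\pr Consider the long exact homology sequence of multiplication by
$\varepsilon$ on $C'^*$. By (3) and Nakayama's lemma,
$H_1(C'^*)=H_2(C'^*)=0$. Also $\varepsilon$ is injective on $Q=H_0(C'^*)$.

Since $x_-\neq0$ at $x_0$, we have $Q/\varepsilon Q=\O'/(\varepsilon,x_+)$. So
$Q=\O'/I$ for an ideal $I$. As $Q$ has no $\varepsilon$--torsion,
$I/\varepsilon I$ is the ideal $(x_+)$ of $\O'/\varepsilon$. Hence $I$ is
generated by the $n$ components of some $f\equiv x_+$.

These components are part of a system of coordinates. So their Koszul complex is
the minimal free resolution of $Q$. The complex $C'^*$ extends to a free
resolution of $Q$, which is the direct sum of the minimal one and of complexes
$\O'\stackrel{\sim}{\to}\O'$. It remains to truncate and dualize. $\Box$

\no{3.6.} We can now prove Proposition 3.2. Fix a small $\varepsilon\neq0$ and
rescale $V$ by $\varepsilon$. By Lemma 3.5.1 and the implicit function theorem
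we obtain an open set $U$, as close to $0$ as we wish, and a holomorphic map
$f:U\to V^+$ with the following properties:

\noindent 1. the differential $df$ is invertible on $V^+$ at every point, and
$f^{-1}(0)$ is nonempty and connected;

\noindent 2. on $U$ the three-term complex $F^1\to F^2\to F^3$ is the direct
sum of
$$V^+\otimes\O_U\stackrel{f\wedge}{\lto}\La^2V^+\otimes\O_U
\stackrel{f\wedge}{\lto}\La^3V^+\otimes\O_U,\eqno(4)$$
of complexes $\O_U\stackrel{\sim}{\to}\O_U$, and of free modules in degrees $1$
and $3$.

It follows that $H^2(F_x)=0$ if $f(x)\neq0$, and $H^2(F_x)\cong\La^2V^+$ if
$f(x)=0$. Thus $Z=f^{-1}(0)$. This is a submanifold of dimension $n$.

Let $x\in Z$, $u\in V^+$ and $w\in V^-$. The operator $\delta_u\delta_w$ of the
three-term complex is the composition
$$\ker(F^1_x\to F^2_x)\lto H^1(F_x)\stackrel{\delta_u\delta_w}{\lto}H^3(F_x)
\lto{\rm coker}(F^2_x\to F^3_x),$$
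so it vanishes by (i). On the summand (4) it is the map $V^+\to\La^3V^+$ of
exterior multiplication by $df_x(u)\wedge df_x(w)$. Since $\dim V^+\geq3$, we
get
$$df_x(u)\wedge df_x(w)=0.$$
The vector $df_x(u)$ runs through all of $V^+$, and therefore $df_x(w)=0$. So
$T_xZ=V^-$ for every $x\in Z$, and $Z$ is open in a translate of $V^-$. $\Box$

\sect{4. Algebraicity of the annihilators.}

\no{4.1.} Let $E$ and $G$ be as in Theorem 0.3.1. Tensor the family of 2.3 with
$E^\vee$ and push it forward to $X$. We obtain a perfect complex $\G$ on $X$
with derived fibres
$$\G_x={\bf R}\Hom(E,\Phi_xE).$$
The operator $\delta_v$ on $H^*(\G_x)$ is the composition with the
Kodaira--Spencer class (1). So by (2)
$$\delta_u\delta_w=0\ \text{ on }H^*(\G_x)\quad\text{for all }x\in X,\
u\in V^+,\ w\in V^-.\eqno(5)$$

Identify a neighbourhood of $0$ in $X$ with one in $V$ by the exponential map.
Near $0$ represent $\G$ by a bounded complex of free modules whose differential
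vanishes at $0$. Its fibre at $0$ is $\Ext^*(E,E)$.

\no{4.2 Lemma.} {\it Near $0$ there is a decomposition of complexes
$\G=F\oplus F'$ such that $F_0=\Ext^*(E,E)^G$.}

\pr Let $g\in G$ be given by $\varphi:\Phi_yE\stackrel{\sim}{\to}E$. Apply
$\Phi_y$, interchange it with $\Phi_x$ as in 2.3, and use $\varphi$ in both
arguments of ${\bf R}\Hom$. This gives an isomorphism of $\G$ with its twist by
a line bundle on $X$. Trivialize this line bundle near $0$. We get an
endomorphism $\tilde g$ of the complex $\G$ over the local ring $\O$, which
induces $g$ on the fibre at $0$.

Put $p=|G|^{-1}\sum_g\tilde g$. Modulo $\m$ this is the projector onto the
invariants. Since $\O$ is henselian, the characteristic polynomial of $p$ on
$\bigoplus\G^i$ is a product $\chi_1(\lambda)\chi_0(\lambda)$, where $\chi_1$
and $\chi_0$ are monic and reduce to powers of $\lambda-1$ and of $\lambda$.
They generate the unit ideal of $\O[\lambda]$. By the Cayley--Hamilton theorem
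we may take $F=\ker\chi_1(p)$ and $F'=\ker\chi_0(p)$. $\Box$

\no{4.3 Proof of Theorem 0.3.1.} The complex $F$ satisfies condition (i) of
Proposition 3.2 by (5). It satisfies (ii), with the maps $c^{-k}\sigma$, by
1.4, 2.2 and 2.4 b). Here we use $n\geq4$, since Lemma 1.4 is needed for $k=3$.
Let $Z\subset U$ be as in Proposition 3.2.

The function
$$h(x)=\dim\Ext^2(E,\Phi_xE)$$
is upper semicontinuous in the Zariski topology of $X$. On $U$ it equals
$\dim H^2(F_x)+\dim H^2(F'_x)$. Choose a point $x_1\in Z$ at which the second
summand takes its minimal value on $Z$. Near $x_1$ this summand does not exceed
its value at $x_1$, and it is constant along $Z$. The first summand is a
positive constant on $Z$ and is zero outside $Z$. Hence the Zariski closed set
$$\{x\in X\mid h(x)\geq h(x_1)\}$$
coincides with $Z$ near $x_1$.

Let $W$ be its irreducible component through $x_1$. It has dimension $n$. By
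analytic continuation it contains $x_1+\exp(V^-)$. So the closure of
$\exp(V^-)$ is a real subtorus of dimension at most $2n$, and must equal
$\exp(V^-)$. Thus $V^-$ is tangent to an abelian subvariety. By symmetry so is
$V^+$. $\Box$

\no{4.4.} Let $E$ be a $K$--secant complex. Its rank and first Chern class are
rational, so
$$\ch(E)=r\,\frac{e^\omega+e^{\bar\omega}}2
+r'\,\frac{e^\omega-e^{\bar\omega}}{2\sqrt{-d}},
\qquad (r,r')\in\Q^2\setminus\{0\}.\eqno(6)$$
The right hand side is a polynomial in $B$ and $\theta$ with rational
coefficients. The coefficients of $e^\omega$ and $e^{\bar\omega}$ are complex
conjugate, so both are nonzero. Hence $\ch(E)=s_++s_-$ as in 1.4, with
$V^+=V_\omega$ and $V^-=V_{\bar\omega}$.

\no{4.4.1 Corollary.} {\it If $n\geq4$ and $A$ carries a $G$--semiregular
$K$--secant complex, then $A$ is isogenous to a power of an elliptic curve with
complex multiplication by $K$.}

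\pr The abelian subvariety tangent to $V_\omega$ projects isogenously onto $A$.
So $t\mapsto\iota_t\omega$ is the differential of some
$\psi\in\Hom(A,\wh A)\otimes\Q$. The element
$\theta^{-1}(\psi-B)\in\End(A)\otimes\Q$ acts on $T$ as the scalar $\sqrt{-d}$.
Therefore $H_1(A,\Q)\subset T$ is a $K$--subspace of dimension $n$. A basis of
it identifies this inclusion with $K^n\subset\C^n$. $\Box$

\sect{5. Deformations and the proof of the main theorem.}

\no{5.1 Lemma.} {\it Let $A,B,\theta$ be as in 0.1 and put $R=\C[[q]]$. There is
a projective abelian scheme $\A$ over $R$ with closed fibre $A$ such that

a) some nonzero multiples of $B$ and $\theta$ are classes of line bundles on
$\A$, the second of which is relatively ample;

b) for no embedding of rings $R\hookrightarrow\C$ is the variety
$\A\otimes_R\C$ isogenous to a power of an elliptic curve with complex
multiplication.}

\pr The hermitian forms of $\theta$ and $B$ on $T$ can be diagonalized
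simultaneously. So $T$ is a sum of complex lines which are orthogonal for both
alternating forms. Vary the complex structure on the first line, considered as
an oriented real plane, and keep the others fixed. We get a holomorphic family
of tori over the upper half plane. On it $B$ and $\theta$ remain of type
$(1,1)$, and $\theta$ remains positive. The completion of this family at $A$ is
algebraizable, together with the line bundles, by Grothendieck's existence
theorem. This gives $\A$ and proves a).

The period map of the family is not constant. Hence neither is the morphism from
${\rm Spec}\,R$ to the coarse moduli space of polarized abelian varieties. If b)
failed, the coordinates of this $R$--point would be algebraic over $\Q$, and so
would be constant power series. $\Box$

\no{5.2.} Put $R_k=R/q^{k+1}$ and $A_k=\A\otimes R_k$. Let $E_k$ be a perfect
complex on $A_k$ with derived restriction $E$ to $A$. By a {\it lift} of $E_k$
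we mean a perfect complex on $A_{k+1}$ together with an isomorphism of its
restriction with $E_k$. We use three known results.

\smallskip\noindent 1. (\cite[3.1.1]{Li}, \cite{HT}.) There is a class
$ob(E_k)\in\Ext^2(E,E)$ which vanishes if and only if a lift exists. In that
case the isomorphism classes of lifts form a torsor under $\Ext^1(E,E)$. These
constructions are functorial for isomorphisms, for automorphisms of $A_{k+1}$
over $R_{k+1}$, and for twists by line bundles on $A_{k+1}$.

\smallskip\noindent 2. (\cite{Pr}; for sheaves \cite{BF}.) If for every $p$ the
horizontal lift of $\ch_p(E)$ lies in $F^pH^{2p}_{dR}(A_{k+1}/R_{k+1})$, then
$\sigma(ob(E_k))=0$.

\smallskip\noindent 3. (\cite[3.6.1]{Li}.) A compatible system of lifts
$(E_k)_{k\geq0}$ is induced by a perfect complex on $\A$.

\no{5.3 Proposition.} {\it Let $E$ be a $G$--semiregular $K$--secant complex on
$A$, and let $\A$ be as in 5.1. Then $E$ extends to a perfect complex
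$\mathcal E$ on $\A$, and the inclusion $G\subset\Theta(E)$ lifts to a
homomorphism $G\to\Theta(\mathcal E)$.}

\pr Over a base the group $\Theta$ is defined as in 0.1.1, using sections of
$\A\times_R\wh\A$. The image of $g\in G$ in $X$ is a torsion point, so it
extends uniquely to a torsion section. All lifts of $g$ below are taken over
this section.

Suppose that we have constructed $E_k$ and a homomorphism
$\rho_k:G\to\Theta(E_k)$ which lifts the inclusion. By functoriality $ob(E_k)$
is $G$--invariant. By (6) and 5.1 a), the horizontal lift of $\ch_p(E)$ is a
homogeneous polynomial of degree $p$ in Chern classes of line bundles, so it
lies in $F^p$. Hence $\sigma(ob(E_k))=0$, and therefore $ob(E_k)=0$.

The finite group $G$ acts through $\rho_k$ by affine transformations on the
complex affine space of lifts. Let $E_{k+1}$ be a fixed point. Then every
$\rho_k(g)$ lifts to $\Theta(E_{k+1})$.

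All these lifts form an extension of $G$. Its kernel consists of the
automorphisms of $E_{k+1}$ which are the identity on $E_k$, taken modulo
scalars. Such automorphisms form the group $1+J$, where
$$J=\ker(\End(E_{k+1})\to\End(E_k)).$$
An element of $J$ factors as $E_{k+1}\to E\to E\otimes q^{k+1}\to E_{k+1}$, so
$J^2=0$. Thus the kernel of the extension is a complex vector space. Since $G$
is finite, the extension splits. A splitting is the required $\rho_{k+1}$.

By 5.2 the system $(E_k)$ comes from a perfect complex $\mathcal E$. Morphisms
between perfect complexes on $\A$ are the inverse limits of morphisms between
their restrictions to the $A_k$. So, after adjusting scalars, the isomorphisms
$\rho_k(g)$ come from isomorphisms on $\A$. These satisfy the group law up to
scalars, because they do so on every $A_k$. $\Box$

\no{5.4 Proof of Theorem 0.1.2.} Suppose that $E$ is $G$--semiregular. Take
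$\A$ and $\mathcal E$ as above. Choose an abstract embedding of fields
$\C((q))\hookrightarrow\C$, and let $A'$, $E'$, $B'$, $\theta'$ be obtained by
base change. By smooth and proper base change in $\ell$--adic cohomology,
formula (6) holds for $E'$, $B'$, $\theta'$. So $E'$ is a $K$--secant complex on
$A'$.

The finite $R$--module $H=\Ext^2(\mathcal E,\mathcal E)$ carries an action of
$G$, and $H/qH$ embeds equivariantly in $\Ext^2(E,E)$. Hence
$$\dim\Ext^2(E',E')^G={\rm rank}_R\,H^G\leq\dim\Ext^2(E,E)^G=n(n-1).$$
By Proposition 2.4 c), the complex $E'$ is semiregular with respect to the image
of $G$ in $\Theta(E')$. By Corollary 4.4.1, the variety $A'$ is isogenous to a
power of an elliptic curve with complex multiplication. This contradicts
Lemma 5.1 b). $\Box$

\no{5.5 Corollary.} {\it Let $n\geq4$ and let $E$ be a $K$--secant complex on
$A$.

a) For every finite $G\subset\Theta(E)$ one has $\dim\Ext^2(E,E)^G>n(n-1)$.

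b) Let $E_1$ be a nonzero object of the derived category of an abelian variety.
Then $E\boxtimes E_1$ is not $G$--semiregular for any finite subgroup
$G\subset\Theta(E)\times\Theta(E_1)$.}

\pr a) Combine Theorem 0.1.2 with 2.4 c).

b) By the theorem there is a nonzero $y\in\Ext^2(E,E)$ with $\sigma(y)=0$ which
is invariant under the projection of $G$ to $\Theta(E)$. The class
$y\boxtimes{\rm id}$ is nonzero and $G$--invariant, and
$\sigma(y\boxtimes{\rm id})=\sigma(y)\boxtimes\ch(E_1)=0$. $\Box$

\no{5.6 Remark.} Neither the irrationality of the secant nor the bound on the
dimension can be dropped.

Let $n\geq4$ and let $L_\pm$ be line bundles such that $c_1(L_+)-c_1(L_-)$ is
nondegenerate. For large $m$ the complex $L_+\oplus L_-[m]$ has
$\dim\Ext^2=n(n-1)$, so it is semiregular by 2.4 c). The abelian subvarieties of
Theorem 0.3.1 are then the graphs of $\varphi_{L_\pm}$.

For $n=3$ the spaces $\La^3V^+\cdot s_-$ and $\La^3V^-\cdot s_+$ coincide. So
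condition (ii) of Proposition 3.2 fails in degree $3$, which leaves room for the
sheaves of \cite{M1}.

\end{document}
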